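\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\Co}{\mathbb C}
\newcommand{\Di}{\mathbb D}
\newcommand{\Bo}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\title{A Sharp Form of Brudnyi's Inequality\\ for Holomorphic Functions on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A theorem of Brudnyi bounds a holomorphic function $g(z,w)$ by its restriction
to the graph of a holomorphic function $f$, provided that $g$ grows slowly in
$z$ compared with the valency of $f$. We find the best constant in this proviso
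and the optimal order of the resulting bound. We also treat graphs of arbitrary
dimension and codimension, and answer a question of Brudnyi by showing that the
orders of transcendence of nonpolynomial entire functions on $\Co^n$ fill the
interval $[1+1/n,2]$.
\end{abstract}

\section{Formulation of the Main Result}

\noindent{\bf 1.1.}
Coman and Poletsky \cite{CP1,CP2} proved doubling inequalities for polynomials
on graphs of entire functions of one variable. Brudnyi \cite{B1} found a local
theorem behind such inequalities. It holds in every dimension, and in place of
polynomials it allows holomorphic functions $g(z,w)$ whose growth in $z$ and in
$w$ is controlled by two numbers $p$ and $q$. The results of \cite{B1} were
later applied in \cite{B2} to graphs of entire maps. For other approaches to
zero counting and doubling on analytic curves see \cite{CY,GSV}. We know of no
earlier sharpening of the local theorem itself.

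That theorem requires $p$ to be at most a certain multiple of the valency of
$f$, and it gives a power of a growth ratio $M_2/M_1$ of $f$ with exponent
proportional to $p+q$. We determine the best multiple and show that the true
exponent is exactly $q$. The remaining factor is found up to a constant in its
logarithm.

\medskip\noindent{\bf 1.2.}
Let $\Bo_r^n\subset\Co^n$ be the ball $|z|<r$ and $\Di_r(a)\subset\Co$ the disk
$|z-a|<r$. We omit $a=0$ and $r=1$ from the notation. Put
$M_h(r):=\sup_{\Bo_r^n}|h|$ and $g_f(z):=g(z,f(z))$. The letter $l$ stands for
a complex line through the origin, identified with $\Co$, and $f_l:=f|_l$.
Zeros are always counted with multiplicity.

For a nonconstant function $h$ of one variable, the \emph{valency} $v_h(r)$ is
the largest number of zeros in $\Di_r$ of a function $h-w$, $w\in\Co$. The
\emph{Bernstein index} $b_h(R)$ is the least $q\ge0$ such that
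\[
\sup_{\Di_{es}(a)}|h|\le e^q\sup_{\Di_s(a)}|h|
\quad\text{whenever}\quad \Di_{es}(a)\Subset\Di_R .
\]

\begin{Def}
Let $t>1$, $p,q\ge 0$, and let $g$ be holomorphic in
$\Bo_{tr}^n\times\Di_{3M_2}$ with $b_{g(z,\cdot)}(3M_2)\le q$ for all $z$. We
write $g\in\mathcal G_{p,q}(r;t;M_2)$ if
\begin{equation}\label{hor}
M_{g(\cdot,w)}(tr)\le e^pM_{g(\cdot,w)}(r)\quad\text{for all } w,
\end{equation}
and $g\in\mathcal F_{p,q}(r;t;M_2)$ if \eqref{hor} holds for the restriction of
$g(\cdot,w)$ to every line $l$.
\end{Def}

The class $\mathcal F_{p,q}\subset\mathcal G_{p,q}$ is that of \cite{B1}. It
contains all polynomials of degree at most $p/\ln t$ in $z$ and at most $q$ in
$w$. Set
\[
\kappa_0:=\ln\frac{1+t}{2\sqrt t},\qquad
k(t,s):=\ln\frac{8e^{\pi^2}s\sqrt t}{(\sqrt t-1)^2}.
\]
For $n=1$ let $N_f:=v_f(r/\sqrt t)$. For $n\ge2$ let $N_f$ be the larger of
\begin{equation}\label{Nf}
\inf_{f_l\ne\mathrm{const}}v_{f_l}(r/\sqrt t)\qquad\text{and}\qquad
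\sup_{s\ge t}\frac1{k(t,s)}\ln\frac{M_f(r/t)}{\sqrt t\,M_f(r/s)} .
\end{equation}

\begin{ThB}[{\cite[Theorem 1.2]{B1}}]
Let $1<t\le9$ and let $f$ be holomorphic in $\Bo^n_{tr}$, with
$M_f(tr)\le M_2$, $M_f(r/t)\ge M_1>0$ and $M_f(r/t)\ge tM_f(r/t^2)$. If
$g\in\mathcal F_{p,q}(r;t;M_2)$ and $p\le\kappa_0N_f$, then both
$\sup_{\Bo_r^n\times\Di_{M_2}}|g|$ and $M_{g_f}(tr)$ are at most
\[
\bigl(a_1(t)M_2/M_1\bigr)^{a_2(t)(p+q)}M_{g_f}(r).
\]
Here $a_1(t)=O((t-1)^{-2})$ and $a_2(t)=O\bigl((t-1)^{-4}\ln\frac1{t-1}\bigr)$
as $t\to1$.
\end{ThB}

\noindent{\bf 1.3.}
Fix $T>1$ and $0<\beta<\alpha$; the radii of Theorem B correspond to
$\alpha=1$, $\beta=1/2$. Let $1<t\le T$, and let $f$ be holomorphic in
$\Bo_{tr}^n$ with
\begin{equation}\label{M}
0<M_1\le M_f(t^{-\alpha}r)-|f(0)|,\qquad M_f(tr)\le M_2 .
\end{equation}
Such $M_1,M_2$ exist for every bounded nonconstant $f$. We measure the valency
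only on those lines on which $f$ is large:
\[
\nu_f:=\min\bigl\{v_{f_l}(t^{-\beta}r)\ :\
M_{f_l}(t^{-(\alpha+\beta)/2}r)\ge M_f(t^{-\alpha}r)\bigr\}.
\]
Thus $\nu_f=v_f(t^{-\beta}r)$ if $n=1$. Put
\[
\kappa:=\ln\frac{t^2+t^{-\beta}}{t(1+t^{-\beta})}.
\]

\begin{Th}\label{main}
Let $p<\kappa\nu_f$ and $\eta:=\min\{1,\kappa\nu_f-p\}$. Then every
$g\in\mathcal F_{p,q}(r;t;M_2)$ satisfies
\begin{equation}\label{ineq}
\sup_{\Bo_r^n\times\Di_{M_2}}|g|\le K\,M_{g_f}(r),\qquad
M_{g_f}(tr)\le e^pK\,M_{g_f}(r)
\end{equation}
with
\begin{equation}\label{K}
K=\left(\frac{A^{p+1}M_2}{\eta^2M_1}\right)^{q},\qquad
A=\exp\frac{C}{(t-1)^2}.
\end{equation}
The constant $C$ depends only on $\alpha,\beta,T$; in particular, it does not
depend on $n$.
\end{Th}

\begin{Cor}\label{old}
Under the hypotheses of Theorem B, inequalities \eqref{ineq} hold with
\[
K=\left(e^{C(p+1)/(t-1)^2}\,\frac{M_2}{M_1}\right)^{q}\le
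\left(\frac{100\,M_2}{(t-1)M_1}\right)^{C'q/(t-1)^2},
\]
where $C$ and $C'$ are absolute constants.
\end{Cor}

So $p$ disappears from the exponent of Theorem B, and $a_2(t)$ is replaced by
$O((t-1)^{-2})$.

\begin{Rem}
(A) The constant $\kappa$ is best possible for all $t$ and $\beta$. Already for
$n=1$ and any value $\nu_f\ge3$, both inequalities \eqref{ineq} can fail with
every $K$ when $p=\kappa\nu_f+7/\nu_f$ (Example \ref{ex1}). One always has
\begin{equation}\label{twice}
\kappa>\ln\frac{1+t^2}{2t}\ge2\kappa_0 ,
\end{equation}
and for $\beta=1/2$ the ratio $\kappa/\kappa_0$ tends to $6$ as $t\to1$.

(B) The bound \eqref{K} is optimal as well. For $t$ near $1$, all $p\ge9$ and
all integers $q\ge1$ it is attained, with a smaller $C$, by functions that
satisfy the hypotheses of Theorem B and have $\eta=1$ (Example \ref{ex2}).
Hence neither the exponent of $M_2/M_1$, nor the term $pq$ in $\ln K$, nor the
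order $(t-1)^{-2}$ of $\ln A$ can be improved.

(C) We do not compute $C$, and we do not decide whether the factor
$\eta^{-2}$, which is present only for $p>\kappa\nu_f-1$, is needed.
\end{Rem}

As in \cite{CP1,CP2,B1}, we compare $g(\cdot,w)$ with $g_f$ on a fibre
$f^{-1}(w)$. In those papers one looks for a point of the fibre outside the
Cartan disks of $g(\cdot,w)$, and so one has to show that the fibre is well
spread out. We use instead that $g(\cdot,w)-g_f$ is divisible by the Blaschke
product of the fibre, which requires no separation. Suitable fibres are
provided by Ahlfors' theory of covering surfaces, which was brought into this
subject in \cite{CP2}.

\section{Applications and Examples}

\noindent{\bf 2.1.}
The Bernstein, Markov, Remez and Jensen type inequalities of
\cite[Section 2.1]{B1} follow from the doubling inequality for $g_f$ alone.
They therefore hold with $p+\ln K$ in place of the quantity
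$c(M_1,M_2,t)(p+q)$ used there.

We turn to sharpness. In both examples $n=r=1$, and
\begin{equation}\label{phi}
\varphi_a(z):=\frac{t(z-a)}{t^2-\bar az}
\end{equation}
is the Blaschke factor of $\Di_t$.

\begin{Ex}\label{ex1}
Let $N\ge3$, $0<a<t^{-\beta}$, $\varphi:=\varphi_{-a}$, $f:=\varphi^N$ and
$M_2:=1$. Then $\nu_f=N$. The disk $\varphi(\Di)$ contains the disk with
diameter $(0,\varphi(1))$, and hence the sector $|\arg\zeta|\le\pi/N$,
$|\zeta|<\varphi(1)\cos(\pi/N)$. Therefore $f(\Di)\supset\Di_R$, where
$R:=\varphi(1)^N\cos^N(\pi/N)$. For $0<\delta<R$ and $J\in\mathbb N$ put
\[
g(z,w):=w-f(z)+\delta(z/t)^J.
\]
Then
\[
\frac{M_{g(\cdot,w)}(t)}{M_{g(\cdot,w)}(1)}\le
\frac{|w|+1+\delta}{|w|+R-\delta}\le\frac{1+\delta}{R-\delta}.
\]
We have $-N^2\ln\cos(\pi/N)\le9\ln2<7$, and $\varphi(1)\to e^{-\kappa}$ as
$a\to t^{-\beta}$. So we can fix $a$ and $\delta$ such that
$g\in\mathcal F_{p,1}(1;t;1)$ with $p=\kappa N+7/N$ for all $J$. But
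$g_f=\delta(z/t)^J$, so both inequalities \eqref{ineq} fail as $J\to\infty$.
\end{Ex}

\begin{Ex}\label{ex2}
Let $\alpha=1$, $\beta=1/2$, $p\ge9$, $q\in\mathbb N$ and $1<t\le t_0$, where
$t_0$ is an absolute constant close to $1$. The constants $c,c',C>0$ below are
absolute. Put $L:=p-\ln63\ge p/2$, $\lambda:=21e^L=e^p/3$,
$N:=\lceil p/\kappa_0\rceil$, $\varphi:=\varphi_{-1/t}$ and
\[
h(z):=\exp\left(-L\,\frac{t^2+1}{t^2-1}\cdot\frac{t^2+z}{t^2-z}\right),
\qquad f:=\frac{\varphi^N}{h}.
\]
Since $\varphi(1/t)^N=\bigl(2/(t^2+t^{-2})\bigr)^N\ge e^{-Cp}$, we have
\[
\ln M_f(1/t)\ge L\,\frac{t^2+1}{t^2-1}\cdot\frac{t^3+1}{t^3-1}-Cp,\qquad
\ln M_f(1/t^2)\le L\,\frac{t^2+1}{t^2-1}\cdot\frac{t^4+1}{t^4-1}.
\]
Hence $M_f(1/t)\ge e^{cp/(t-1)^2}\max\{1,M_f(1/t^2)\}$. Also
$\nu_f=N_f\ge N$. So Theorems B and \ref{main} both apply with
$M_1:=M_f(1/t)/2$ and $M_2:=M_f(t)=f(t)$, and $\eta=1$ by \eqref{twice}. For
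large $J$ let
\[
g(z,w):=w^q\bigl(h(z)+(z/t)^J\bigr)-w^{q-1}\varphi(z)^N+\lambda^q .
\]
We have $|h|\le1$ in $\Di_t$, $h(-1)=e^{-L}$ and $0<h(1/t)\le e^{-L}/2$.
Evaluation at these two points shows that for all $u,v\in\Co$
\[
|u|\le4e^LM_{uh+v}(1),\qquad |v|\le3M_{uh+v}(1).
\]
With $X:=|w|^q+\lambda^q$ this gives $M_{w^qh+\lambda^q}(1)\ge3X/\lambda$. As
$|w|^{q-1}\le X/\lambda$ and $t^{-J}\le1/\lambda$, we obtain
\[
M_{g(\cdot,w)}(1)\ge X/\lambda,\qquad M_{g(\cdot,w)}(t)\le3X .
\]
Thus $g\in\mathcal F_{p,q}(1;t;M_2)$. On the other hand
$g_f=f^q(z/t)^J+\lambda^q$, so $M_{g_f}(t)\ge M_2^q$, while
$M_{g_f}(1)\le2\lambda^q$ for large $J$. Consequently the ratios of
$\sup_{\Di\times\Di_{M_2}}|g|$ and of $M_{g_f}(t)$ to $M_{g_f}(1)$ are both at
least
\[
\frac{M_2^q}{2\lambda^{q+1}}\ge(e^{-2p}M_2)^q\ge
\left(e^{c'(p+1)/(t-1)^2}\,\frac{M_2}{M_1}\right)^q .
\]
For the first ratio this remains true for every larger $M_2$.
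\end{Ex}

\noindent{\bf 2.2.}
If one does not insist on the best constant in the condition on $p$, then the
valency can be replaced by growth, and no hypothesis on individual lines is
needed.

\begin{Th}\label{ball}
Let $t>1$ and $0<\beta<\alpha$. There is $A_1=A_1(t,\alpha,\beta)>1$ with the
following property. If $f\not\equiv0$ is holomorphic in $\Bo_{tr}^n$,
$|f|\le M_2$ and
\begin{equation}\label{growth}
M_f(t^{-\beta}r)\ge A_1^{p+1}M_f(t^{-\alpha}r),
\end{equation}
then every $g\in\mathcal G_{p,q}(r;t;M_2)$ satisfies \eqref{ineq} with
\[
K=\left(\frac{A_1^{p+1}M_2}{M_f(t^{-\beta}r)}\right)^q\le
\left(\frac{M_2}{M_f(t^{-\alpha}r)}\right)^q .
\]
\end{Th}

A condition of this kind is necessary for each individual $f$ with $f(0)=0$.
Indeed, $M_{f-w}(r)\ge\max\{|w|,M_f(r)/2\}$, so $w-f(z)$ belongs to
$\mathcal G_{p,1}$ with $e^p=3M_f(tr)/M_f(r)$.

The second inequality \eqref{ineq} has the same form as \eqref{hor}. Theorem
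\ref{ball} can therefore be iterated in any dimension.

\begin{Cor}\label{codim}
Let $\Phi=(f_1,\dots,f_m)$ be holomorphic in $\Bo_{tr}^n$, with
$f_j\not\equiv0$ and $|f_j|\le R_j$. Let $g$ be holomorphic in
$\Bo_{tr}^n\times\prod_j\Di_{3R_j}$, satisfy \eqref{hor}, and have Bernstein
index at most $q_j$ in $w_j\in\Di_{3R_j}$ for all values of the other
variables. Put
\[
p_0:=p,\qquad p_j:=p_{j-1}+q_j\ln\frac{R_j}{M_{f_j}(t^{-\alpha}r)} .
\]
If each $f_j$ satisfies \eqref{growth} with $p_{j-1}$ in place of $p$, then
\[
\sup_{\Bo_r^n\times\prod_j\Di_{R_j}}|g|\le e^{p_m-p}M_{g_\Phi}(r),\qquad
M_{g_\Phi}(tr)\le e^{p_m}M_{g_\Phi}(r).
\]
\end{Cor}

The corresponding result \cite[Theorem 2.3]{B1} is confined to $n=1$, and in
its recursion the logarithm multiplies $p_{j-1}$ as well as $q_j$.

\medskip\noindent{\bf 2.3.}
We now consider entire functions.

\begin{Cor}\label{entire}
Let $f$ be a nonpolynomial entire function on $\Co^n$ of finite lower order
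$\rho:=\liminf_{r\to\infty}\ln\ln M_f(r)/\ln r$. There are integers
$k_j\to\infty$, radii $r_j\to\infty$ and $C=C(\rho)$ such that
\[
M_{g_f}(es)\le e^{p+Ck_jq}M_{g_f}(s),\qquad 0<s\le r_j,
\]
for all $p\le k_j$, $q\ge0$ and $g\in\mathcal G_{p,q}(r_j;e;M_f(er_j))$.
\end{Cor}

For polynomials of degree $k_j$ in $z$ and $q\ge1$ in $w$ the exponent is
$O(k_jq)$. The bound of \cite[Theorem 2.5]{B1} for finite order is
$O(k_j\max\{k_j,q\})$. If $n=1$, the order $k_jq$ is optimal for every $q$,
because $g_f\not\equiv0$ can be made to vanish at $0$ to order
$(k_j+1)(q+1)-1$.

Finally, put
\[
m_k(f):=\sup\{\ln M_{g_f}(e):\ g \text{ a polynomial},\ \deg g\le k,\
M_{g_f}(1)\le1\}.
\]
The \emph{lower} and \emph{upper orders of transcendence} $\underline\tau(f)$
and $\overline\tau(f)$ of \cite{CP2} are the lower and upper limits of
$\ln m_k(f)/\ln k$. By \cite[Corollary 2.10]{B1},
$1+1/n\le\underline\tau(f)\le2$ for every nonpolynomial $f$. Which values other
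than $2$ occur is left open in \cite[Remark 2.11]{B1} and again after Theorem
1.5 of \cite{B2}. The next result shows that they all do. Its proof is
independent of the others.

\begin{Th}\label{orders}
For $n\ge2$ and every $\tau\in[1+1/n,2]$ there are an entire function $f$ of
exponential type on $\Co^n$ and $c,C>0$ such that
$ck^\tau\le m_k(f)\le Ck^\tau$ for all large $k$. In particular,
$\underline\tau(f)=\overline\tau(f)=\tau$.
\end{Th}

\section{Auxiliary Results}

In Sections 3--7 we write
\[
\|h\|_x:=M_h(t^x),\qquad \eps:=1-1/t,\qquad P:=(p+1)/\eps^2 .
\]
The positive constants $c,C$ may change from line to line. They depend only on
$T$ and on the exponents $x,x',y,\alpha,\beta$ in the statement at hand. Note
that $\eps$, $t-1$ and $\ln t$ are comparable for $1<t\le T$.

\medskip\noindent{\bf 3.1.}
We start with a form of the classical minimum modulus theorem of Cartan. Let
$\varrho(\zeta,a):=|\zeta-a|/|1-\bar a\zeta|$ be the pseudohyperbolic metric of
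$\Di$.

\begin{Lm}\label{cartan}
Let $U\ge0$ be superharmonic in $\Di$ and let $\zeta_0\in\Di$. Let $\Gamma_s$,
$0\le s\le1$, be a continuous family of circles (or points) in
$\{|\zeta|\le1-\delta\}$ with $\varrho(\Gamma_s,\Gamma_{s'})\ge\gamma|s-s'|$,
where $\gamma,\delta>0$. Then for some $s$
\[
\sup_{\Gamma_s}U\le\frac{8(1+2/\gamma)}{\delta(1-|\zeta_0|)}\,U(\zeta_0).
\]
\end{Lm}

\begin{proof}
By the Riesz theorem $U=H+\int G(\cdot,a)\,d\mu(a)$, where $H\ge0$ is harmonic,
$\mu\ge0$ and $G:=\ln(1/\varrho)$. Put $Q:=4/(\delta(1-|\zeta_0|))$ and let
$|\zeta|\le1-\delta$. Harnack's inequality gives $H(\zeta)\le QH(\zeta_0)$. The
identity $1-\varrho(\zeta,a)^2=(1-|\zeta|^2)(1-|a|^2)/|1-\bar a\zeta|^2$ gives
$1-\varrho(\zeta,a)^2\le Q(1-\varrho(\zeta_0,a)^2)$. Since
$\frac12(1-\varrho^2)\le G\le(1-\varrho^2)(1+G)$, it follows that
\[
\sup_{\Gamma_s}U\le QH(\zeta_0)+2Q\int
\left(1+\ln\frac1{\varrho(\Gamma_s,a)}\right)G(\zeta_0,a)\,d\mu(a).
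\]
The set $\{s:\varrho(\Gamma_s,a)<u\}$ has diameter at most $2u/\gamma$. Hence
$\int_0^1\ln(1/\varrho(\Gamma_s,a))\,ds\le2/\gamma$ for every $a$, and it
remains to average over $s$.
\end{proof}

\begin{Lm}\label{point}
Let $x<y\le0$. Let $f,h$ be holomorphic in $\Bo_t^n$, with
$\|h\|_1\le e^p\|h\|_0$. Then there is a point $z$ such that
\[
|z|\le t^y,\qquad |f(z)|\ge\|f\|_x,\qquad |h(z)|\ge e^{-Cp/\eps^2}\|h\|_1 .
\]
\end{Lm}

\begin{proof}
Assume $h\not\equiv0$. Choose $|z_0|\le1$ with $|h(z_0)|=\|h\|_0$ and
$|z_1|\le t^x$ with $|f(z_1)|=\|f\|_x$. An affine complex line through $z_0$
and $z_1$ meets $\Bo_t^n$ in a disk of radius $R\le t$. Parametrize this disk
affinely by $\zeta\in\Di$, so that $t^2-|z|^2=R^2(1-|\zeta|^2)$, and let
$\zeta_0,\zeta_1$ correspond to $z_0,z_1$. Note that $|z|\le1$ implies
$|\zeta|\le1-\eps$. Define $\gamma\in(0,1)$ by
\[
\frac{1-\gamma}{1+\gamma}=\sup_{1<u\le T}\frac{u^2-u^{2y}}{u^2-u^{2x}}<1 .
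\]
On $\Gamma_s:=\{\varrho(\zeta,\zeta_1)=\gamma s\}$ we have
$1-|\zeta|^2\ge\frac{1-\gamma}{1+\gamma}(1-|\zeta_1|^2)$, and so $|z|\le t^y$.
Apply Lemma \ref{cartan} to $U:=\ln(\|h\|_1/|h|)$, for which
$U(\zeta_0)\le p$. We get $U\le Cp/\eps^2$ on some $\Gamma_s$. By the maximum
principle, $|f|\ge|f(z_1)|$ at some point of $\Gamma_s$.
\end{proof}

\begin{Lm}\label{vert}
Let $\psi$ be holomorphic in $\Di_3$ and $b_\psi(3)\le q$.
\begin{itemize}
\item[(a)] If $q<1$, then $\sup_\Di|\psi|\le e^{5q}\inf_\Di|\psi|$.
\item[(b)] If $|w_0|<1$ and $0<\lambda\le1/2$, then there is
$\mu\in[\lambda/2,\lambda]$ such that $|\psi|\ge(c\lambda)^q\sup_\Di|\psi|$ on
the circle $|w-w_0|=\mu$. The constant $c$ is absolute.
\end{itemize}
\end{Lm}

\begin{proof}
Assume $\psi\not\equiv0$.

(a) Small disks centred at a zero would give $b_\psi(3)\ge1$, so $\psi$ has no
zeros. The function $\ln(M_\psi(e)/|\psi|)$ is thus nonnegative and harmonic in
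$\Di_e$, and it is at most $q$ at some point of $\overline\Di$. By Harnack's
inequality it is at most $(\frac{e+1}{e-1})^2q\le5q$ in $\Di$.

(b) Using the definition of $b_\psi$ a total of $\lceil\ln(2/\lambda)\rceil$
times, we get
\[
\sup_\Di|\psi|\le\sup_{\Di_2(w_0)}|\psi|\le
(2e/\lambda)^q\sup_{\Di_\lambda(w_0)}|\psi| .
\]
In the disk $\Di_{e\lambda}(w_0)$ the function
$U:=\ln\bigl(\sup_{\Di_{e\lambda}(w_0)}|\psi|/|\psi|\bigr)$ is at most $q$ at
some point with $|w-w_0|\le\lambda$. By Lemma \ref{cartan}, $U\le Cq$ on one of
the circles in question.
\end{proof}

\noindent{\bf 3.2.}
For a finite set $Z\subset\Di$ with multiplicities put
$B_Z:=\prod_{a\in Z}\varphi_a$, see \eqref{phi}. For $|z|=1$ and $|a|<1$,
\begin{equation}\label{factor}
\frac{t(1-|a|)}{t^2-|a|}\le|\varphi_a(z)|\le\frac{t(1+|a|)}{t^2+|a|}
=\left(1+\frac{\eps(t-|a|)}{1+|a|}\right)^{-1}.
\end{equation}
In particular,
\begin{equation}\label{blaschke}
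\|\varphi_a\|_0\le e^{-c\eps(t-|a|)}\le e^{-c\eps^2},\qquad\text{and}\qquad
\|\varphi_a\|_0\le e^{-\kappa}\ \text{ if }\ |a|\le t^{-\beta}.
\end{equation}
For $\phi=0$ the next lemma is the usual Jensen type bound for the number of
zeros, cf.\ \cite{VP}. We make that bound stable by means of Hermite's
interpolation formula in its rational form \cite{W}.

\begin{Lm}\label{interp}
Let $x<0$ and $0<\eta\le1$. Let $h,\phi$ be holomorphic in $\Di_t$, with
$\|h\|_1\le e^p\|h\|_0$. Suppose that $h-\phi$ vanishes, with multiplicities,
on a finite set $Z\subset\Di_{t^x}$ such that $\|B_Z\|_0\le e^{-p-\eta}$. Then
\[
\|h\|_0\le\eta^{-1}e^{CP}\|\phi\|_0 .
\]
\end{Lm}

\begin{proof}
By \eqref{blaschke}, any $\lceil P/c\rceil$ points already give a product of
norm at most $e^{-p-1}$. Discarding points, we may therefore assume
$\#Z\le CP$. Put $B:=B_Z$. The left side of \eqref{factor} is at least $c$ for
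$|a|\le t^x$, so $|B|\ge e^{-CP}$ on the unit circle. The function
\[
L(z):=\frac1{2\pi i}\int_{|\zeta|=1}\frac{\phi(\zeta)}{B(\zeta)}\,
\frac{B(\zeta)-B(z)}{\zeta-z}\,d\zeta
\]
is holomorphic near $\overline\Di_t$. Estimating it on $|z|=t$ gives
$\|L\|_1\le e^{CP}\|\phi\|_0$. By Cauchy's formula $\phi-L$ is divisible by $B$
in $\Di$. Hence $(h-L)/B$ is holomorphic in $\Di_t$. Since $|B|=1$ on
$\partial\Di_t$, it is bounded there by $\|h\|_1+\|L\|_1$. Thus
\[
\|h\|_0\le\|L\|_1+e^{-p-\eta}\bigl(e^p\|h\|_0+\|L\|_1\bigr),
\]
and so $(1-e^{-\eta})\|h\|_0\le2\|L\|_1$.
\end{proof}

\section{A Geometric Result}

\noindent{\bf 4.1.}
Let $\psi$ be nonconstant and holomorphic in $\Di_t$. Let $N(s)$ be the number
of zeros of $\psi^2-1$ in $\Di_s$, and put
\[
S(s):=\frac1\pi\int_{\Di_s}\frac{|\psi'|^2}{(1+|\psi|^2)^2}\,dA,\qquad
\ell(s):=\int_{|z|=s}\frac{|\psi'|}{1+|\psi|^2}\,|dz| .
\]
Ahlfors' second fundamental theorem \cite[Chapter 5]{H}, applied to the values
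$1,-1,\infty$, states that $S(s)\le N(s)+C\ell(s)$ with an absolute constant
$C$. We need its standard consequence
\begin{equation}\label{ahlfors}
S(s)\le2N(s')+\frac{C}{s'-s},\qquad 0<s<s'\le1 .
\end{equation}
Indeed, if $S(s)>2N(s')$, then $S\le2C\ell$ on $[s,s']$. Also
$\ell^2\le2\pi^2S'$ by the Cauchy--Schwarz inequality. So $S'/S^2\ge c$ on
$[s,s']$, and integration gives $1/S(s)\ge c(s'-s)$.

\medskip\noindent{\bf 4.2.}
A function that is very large at one point, and very small across an annulus,
takes one of the values $\pm1$ often. The following version counts the
solutions with the weights that Lemma \ref{interp} requires.

\begin{Th}\label{geom}
Let $x<x'\le y<0$. There is $C_1=C_1(x,x',y,T)\ge1$ with the following
property. Let $D\ge C_1P$, and let $\psi$ be holomorphic in $\Di_t$ with
\[
\|\psi\|_y\ge e^D,\qquad \min_{|z|=s}|\psi|\le e^{-D}\quad\text{for all }
s\in[t^x,t^{x'}].
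\]
Let $Z_\pm$ be the set of zeros of $\psi\mp1$ in $\Di_{t^{y/4}}$. Then
$\|B_{Z_\pm}\|_0\le e^{-p-1}$ for at least one choice of the sign.
\end{Th}

\begin{proof}
Put $R:=t^{y/2}$, $R':=t^{y/4}$ and $v:=\frac12\ln(1+|\psi|^2)$. Let $H$ be the
harmonic function in $\Di_R$ with boundary values $v$. Then
$H\ge v\ge\ln^+|\psi|$, so $U:=H-\ln|\psi|$ is nonnegative and superharmonic.

We have $H\ge D$ at some point of $\overline\Di_{t^y}$. Since
$t^y/R\le1-c\eps$, Harnack's inequality gives $H\ge c\eps D$ on $|z|=R/2$.
Next, $U\ge D$ somewhere on each of the circles $|z|=t^{x+s(x'-x)}$,
$0\le s\le1$. After rescaling $\Di_R$ to $\Di$, these circles satisfy the
hypotheses of Lemma \ref{cartan} with $\delta=c\eps$ and $\gamma=c$. Hence also
$U\ge c\eps D$ on $|z|=R/2$. On that circle, therefore,
\[
H-v\ge H-\ln^+|\psi|-1=\min\{H,U\}-1\ge c\eps D-1 .
\]
The mean of $H-v$ over $|z|=R/2$ is the difference of the means of $v$ over
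$|z|=R$ and $|z|=R/2$. By the Ahlfors--Shimizu formula it equals
$\int_{R/2}^RS(s)\,ds/s$. Now use \eqref{ahlfors} with $s'=(s+R')/2$, noting
that $s'-s\ge c\eps$:
\[
c\eps D-1\le C\int_0^{R'}N(s)\,ds+\frac C\eps
=C\sum_{a\in Z_+\cup Z_-}(R'-|a|)+\frac C\eps .
\]
By \eqref{blaschke} it follows that
\[
-\ln\|B_{Z_+}\|_0-\ln\|B_{Z_-}\|_0\ge c\eps\sum_{a\in Z_+\cup Z_-}(t-|a|)
\ge c\eps^2D-C .
\]
The right side is at least $2(p+1)$ if $C_1$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{main}: Case $n=1$}

\noindent{\bf 5.1.}
We begin with reductions that are valid for all $n$ and all
$g\in\mathcal G_{p,q}$. By scaling we assume $r=M_2=1$, and we put
$\Sigma:=\sup_{\Bo^n\times\Di}|g|$. By \eqref{hor},
$\|g_f\|_1\le e^p\Sigma$, so only the first inequality \eqref{ineq} needs
proof. If $q<1$, Lemma \ref{vert}(a) applied to each $g(z,\cdot)$ gives
$\Sigma\le e^{5q}\|g_f\|_0$. This suffices, because $M_1\le M_2$ and we may
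take $A\ge e^5$. From now on $q\ge1$.

\medskip\noindent{\bf 5.2.}
The case $n=1$ is contained in the following statement.

\begin{Prop}\label{one}
Let $f:\Di_t\to\Di$ be holomorphic and $0<M\le\|f-f(0)\|_{-\beta}$. Let
$g\in\mathcal F_{p,q}(1;t;1)$, where $q\ge1$ and
$p+\eta\le\kappa\,v_f(t^{-\beta})$ for some $\eta\in(0,1]$. Then
\[
\Sigma\le\left(\frac{e^{CP}}{\eta^2M}\right)^q\|g_f\|_0 .
\]
\end{Prop}

\begin{proof}
Choose $w_0\in\Di$ such that $F:=f-w_0$ has $v_f(t^{-\beta})$ zeros in
$\Di_{t^{-\beta}}$. Then $\|F\|_{-\beta}\ge M/2$. Choose
$z_0\in\overline\Di$ with $\sup_\Di|g(z_0,\cdot)|=\Sigma$. Let $C_1$ be the
constant of Theorem \ref{geom} for $x=-\beta$, $x'=y=-\beta/2$, and put
\[
D:=C_1P,\qquad \lambda_1:=\tfrac12Me^{-D},\qquad
\lambda_0:=\tfrac12\lambda_1e^{-D}.
\]
We shall find $\lambda\ge\eta Me^{-CP}$, a point $w$ with $|w|\le1/2$, and a
set $Z\subset\Di_{t^{-\beta/8}}$ of zeros of $F-w$ such that
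\begin{equation}\label{goal}
|g(z_0,w_0+w)|\ge(c\lambda)^q\Sigma,\qquad \|B_Z\|_0\le e^{-p-\eta/2}.
\end{equation}

(1) Suppose that each circle $|z|=s$, $t^{-\beta}\le s\le t^{-\beta/2}$,
contains a point where $|F|\le\lambda_0$. Put $\lambda:=\lambda_1$, and let
$\mu$ be given by Lemma \ref{vert}(b) for $g(z_0,\cdot)$. Then $\psi:=F/\mu$
satisfies the hypotheses of Theorem \ref{geom}. So \eqref{goal} holds with
$w=\mu$ or with $w=-\mu$.

(2) Otherwise $|F|>\lambda_0$ on one of these circles, say $|z|=s$. For
$|w|<\lambda_0$ let $Z_w$ be the set of zeros of $F-w$ in $\Di_s$. It is
nonempty by Rouch\'e's theorem. Fix $z$ with $|z|=1$. For $a\in\Di$ we have
$\ln|\varphi_a(z)|=\ln|\varphi_z(a)|=\operatorname{Re}\chi(a)$, where $\chi$ is
a holomorphic logarithm of $\varphi_z$ in $\Di$. Hence
\[
u(w):=-\ln|B_{Z_w}(z)|=-\operatorname{Re}\frac1{2\pi i}\int_{|a|=s}
\frac{\chi(a)F'(a)}{F(a)-w}\,da
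\]
is a positive harmonic function in $\Di_{\lambda_0}$. By \eqref{blaschke},
$u(0)\ge\kappa\,v_f(t^{-\beta})\ge p+\eta$. Put
$\lambda:=\eta\lambda_0/(4(p+1))$. For $|w|\le\lambda$, Harnack's inequality
gives
\[
u(w)\ge(1-2\lambda/\lambda_0)(p+\eta)\ge p+\eta/2 .
\]
As $z$ was arbitrary, the second inequality \eqref{goal} holds with $Z=Z_w$ for
all these $w$. By Lemma \ref{vert}(b), one of them satisfies the first
inequality too.

To finish, put $h:=g(\cdot,w_0+w)$. The difference
$h(z)-g_f(z)=g(z,w_0+w)-g(z,f(z))$ is divisible by $F(z)-w$, so it vanishes on
$Z$ with multiplicities. By \eqref{goal} and Lemma \ref{interp},
\[
(c\lambda)^q\Sigma\le\|h\|_0\le2\eta^{-1}e^{CP}\|g_f\|_0 .
\]
Since $q\ge1$, this is the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}: Case $n\ge2$}

We keep the reductions of Section 5.1. Choose $w_*\in\overline\Di$ such that
$h:=g(\cdot,w_*)$ has $\|h\|_0=\Sigma$. Lemma \ref{point} gives a point $z$ with
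\[
|z|\le t^{-(\alpha+\beta)/2},\qquad |f(z)|\ge\|f\|_{-\alpha},\qquad
|h(z)|\ge e^{-CP}\Sigma .
\]
By \eqref{M}, $|f(z)-f(0)|\ge M_1$; in particular $z\ne0$. Let $l$ be the line
through $z$. It is one of the lines in the definition of $\nu_f$, so
$\kappa\,v_{f_l}(t^{-\beta})\ge\kappa\nu_f\ge p+\eta$. Proposition \ref{one},
applied on $l$ with $M=M_1$, yields
\[
e^{-CP}\Sigma\le|g(z,w_*)|\le
\left(\frac{e^{CP}}{\eta^2M_1}\right)^q\|g_f\|_0 .
\]
Since $q\ge1$ and $\eps\ge(t-1)/T$, the theorem follows.\qed

\section{Proofs of Theorem \ref{ball} and of the Corollaries}

\noindent{\bf 7.1. Proof of Corollary \ref{old}.}
Let $r=1$, $T=9$, $\alpha=1$ and $\beta=1/4$. Since
$|f(0)|\le M_f(1/t^2)\le M_f(1/t)/t$, condition \eqref{M} holds with
$\eps M_1$ in place of $M_1$. We claim that
\begin{equation}\label{comp}
N_f\le\tfrac65\nu_f .
\end{equation}
This is clear for $n=1$ and for the first number in \eqref{Nf}. For the second
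we use \cite[Lemma 6.1]{B1}: if $h$ is nonconstant and holomorphic in
$\Di_{R/\sqrt u}$ and $s'\ge u>1$, then
\[
k(u,s')\,v_h(R/\sqrt u)\ge\ln\frac{M_h(R/u)}{M_h(R/s')}.
\]
Take $h=f_l$, where $l$ realizes $\nu_f$, and $u=t^{3/4}$, $R=t^{1/8}$,
$s'=st^{1/8}$ with $s\ge t$. Then
\[
k(u,s')\,\nu_f\ge\ln\frac{M_{f_l}(t^{-5/8})}{M_{f_l}(1/s)}\ge
\ln\frac{M_f(1/t)}{M_f(1/s)} .
\]
Moreover $k(t,s)>11$ and $\sqrt t-1\le(t^{1/4}+1)(t^{3/8}-1)$, so
\[
k(u,s')=k(t,s)+2\ln\frac{\sqrt t-1}{t^{3/8}-1}\le k(t,s)+2\ln3\le
\tfrac65k(t,s).
\]
This proves \eqref{comp}. By \eqref{twice} we now have
$p\le\kappa_0N_f\le\frac35\kappa\nu_f$. Thus Theorem \ref{main} applies, with
$\eta\ge\min\{1,\frac25\kappa\}\ge c\eps^2$. The factor
$\eps^{-1}\eta^{-2}$ is absorbed by enlarging $C$, which gives the stated value
of $K$.

For the last bound, let $F=f_l-w_0$ have $\nu_f$ zeros in $\Di_{t^{-1/4}}$.
Dividing $F$ by the Blaschke product of these zeros, we get
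$\frac12\eps M_1\le\|F\|_0\le2M_2e^{-\kappa\nu_f}$. Hence
$e^{p+1}\le100M_2/((t-1)M_1)$, and the bound follows.\qed

\medskip\noindent{\bf 7.2. Proof of Theorem \ref{ball}.}
Here the constants may depend on $t$. By Section 5.1 we assume $r=M_2=1$,
$q\ge1$ and $\Sigma>0$.

Let $h_+,h_-$ be any two nonzero functions on $\Bo_t^n$ with
$\|h_\pm\|_1\le e^p\|h_\pm\|_0$. The three circles theorem gives
$\|h_+\|_{-1}\ge e^{-2p}\|h_+\|_1$. So Lemma \ref{point} for the pair
$(h_+,h_-)$, with $x=-1$ and $y=0$, shows that
$\|h_+h_-\|_0\ge e^{-Cp}\|h_+\|_1\|h_-\|_1$. We can therefore apply the same
lemma to the pair $(f,h_+h_-)$. It gives a point $z$ with
\begin{equation}\label{three}
|z|\le t^{-\beta/2},\qquad |f(z)|\ge\|f\|_{-\beta},\qquad
|h_\pm(z)|\ge e^{-p'}\|h_\pm\|_1,
\end{equation}
where $p':=C_2p$ and $C_2$ depends only on $t$ and $\beta$.

Let $C_1$ be the constant of Theorem \ref{geom} for $x=-2\alpha$,
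$x'=-\alpha$, $y=-\beta/2$. Put $D:=C_1(p'+1)/\eps^2$ and
$\lambda:=e^{-D}\|f\|_{-\beta}\le1/2$. Lemma \ref{vert}(b), with $w_0=0$, gives
$\mu\in[\lambda/2,\lambda]$ such that both functions $h_\pm:=g(\cdot,\pm\mu)$
satisfy $\|h_\pm\|_0\ge(c\lambda)^q\Sigma$. Choose $z$ as in \eqref{three}.
Then $z\neq0$; let $l$ be the line through $z$ and put $\psi:=f_l/\mu$. We have
$\|\psi\|_{-\beta/2}\ge e^D$, and by \eqref{growth}
\[
\|\psi\|_{-\alpha}\le2e^DA_1^{-p-1}\le e^{-D}
\]
if $A_1$ is large enough. By \eqref{three} the restrictions $h_\pm|_l$ satisfy
the doubling hypothesis of Lemma \ref{interp} with $p'$ in place of $p$. So
Theorem \ref{geom} and Lemma \ref{interp}, applied on $l$ with $\phi=g_f$, give
$|h_\pm(z)|\le e^{C(p+1)}\|g_f\|_0$ for one of the signs. By \eqref{three}
again,
\[
\bigl(ce^{-D}\|f\|_{-\beta}\bigr)^q\Sigma\le e^{C(p+1)}\|g_f\|_0 .
\]
As $q\ge1$ and $D\le C(p+1)$, this is the assertion for large $A_1$.\qed

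\medskip\noindent{\bf 7.3. Proof of Corollary \ref{codim}.}
Let $g_j$ be obtained from $g_0:=g$ by substituting $w_i=f_i(z)$ for $i\le j$.
Suppose that $g_{j-1}$ satisfies \eqref{hor} with exponent $p_{j-1}$. For fixed
$w_{j+1},\dots,w_m$ it then belongs to $\mathcal G_{p_{j-1},q_j}(r;t;R_j)$ as a
function of $(z,w_j)$. Theorem \ref{ball} shows that $g_j$ satisfies
\eqref{hor} with exponent $p_j$, and that
\[
\sup_{(z,w_j)\in\Bo_r^n\times\Di_{R_j}}|g_{j-1}|\le
e^{p_j-p_{j-1}}\sup_{z\in\Bo_r^n}|g_j| .
\]
Induction on $j$ completes the proof.\qed

\medskip\noindent{\bf 7.4. Proof of Corollary \ref{entire}.}
The numbers $d_i:=\ln(M_f(e^{i+1})/M_f(e^i))$ are nondecreasing and tend to
$\infty$. We have $d_i\le e^{2\rho+1}d_{i-2}$ for infinitely many $i$, since
otherwise the lower order would be at least $\rho+1/2$. For large such $i$ put
$r:=e^i$ and $k:=\lfloor d_{i-2}/\ln A_1\rfloor-1$, where $A_1=A_1(e,2,1)$.
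Then \eqref{growth} holds for $p\le k$. Theorem \ref{ball} gives
\eqref{ineq} with $\ln K\le3qd_i\le Ckq$. The inequality for radii $s<r$
follows by the three circles theorem.\qed

\section{Proof of Theorem \ref{orders}}

In this section constants depend on $n$ and $\tau$. Write
\[
s:=\frac1{\tau-1}=j+\sigma,\qquad j\in\{1,\dots,n-1\},\quad 0\le\sigma\le1 .
\]
With the convention $0^0=1$, put
\[
\Lambda:=\{\gamma\in\mathbb Z_+^n:\ \gamma_{j+1}\le\gamma_1^\sigma,\
\gamma_i=0\text{ for }i>j+1\},\qquad
f(z):=\sum_{\gamma\in\Lambda}\frac{\xi_\gamma}{|\gamma|!}\,z^\gamma ,
\]
where the $\xi_\gamma$ are independent and uniformly distributed on the unit
circle. Then $|f(z)|\le e^{|z_1|+\dots+|z_n|}$. We show that almost every such
$f$ has the required property. Let $\mathcal P_k$ be the space of polynomials
on $\Co^{n+1}$ of degree at most $k$.

\medskip\noindent{\bf 8.1.}
First we prove a zero estimate for one algebraic germ. Put
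$m:=\lceil(5k)^{1/s}\rceil$ and $D:=4km$, so that $D$ is comparable to
$k^\tau$.

\begin{Lm}\label{germ}
There is a holomorphic germ $f_0$ at $0$, with Taylor series supported in
$\Lambda$, such that $g_{f_0}$ vanishes at $0$ to order at most $D$ for every
nonzero $g\in\mathcal P_{2k}$.
\end{Lm}

\begin{proof}
Let $b:=\lfloor m^\sigma\rfloor$, so that $m^jb\ge m^s/2>2k$. The functions
$y_i:=(1+z_i)^{1/m}$, $i\le j$, together with $z':=(z_{j+1},\dots,z_n)$ are
local coordinates at $z=0$. Put
\[
f_0:=y_1+\dots+y_j+(y_1-1)^mz_{j+1}^b .
\]
Its Taylor series is supported in $\Lambda$, because $(y_1-1)^m$ is divisible
by $z_1^m$. In the new coordinates $g_{f_0}$ is a polynomial of degree at most
$4km$. So it suffices to show that it is not zero.

The nonzero polynomial $g(y_1^m-1,\dots,y_j^m-1,z',w)$ is unchanged when the
$y_i$ are multiplied by $m$th roots of unity $\omega_i$. If $g_{f_0}=0$, it is
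therefore divisible by the $m^j$ distinct irreducible polynomials
$w-f_0(\omega_1y_1,\dots,\omega_jy_j,z')$. Each of these has degree $b$ in
$z_{j+1}$. Hence $2k\ge m^jb$, a contradiction.
\end{proof}

\noindent{\bf 8.2.}
Now we prove the upper bound. Let $|Q|_1$ and $|Q|_2$ be the $\ell^1$ and
$\ell^2$ norms of the coefficients of a polynomial $Q$ in $N$ variables. Let
$\mathsf M(Q)$ be its Mahler measure, that is, the geometric mean of $|Q|$ on
the unit torus. It is multiplicative, and it satisfies the standard
inequalities
\begin{equation}\label{mahler}
\mathsf M(Q)\le|Q|_2\le|Q|_1\le(N+1)^{\deg Q}\,\mathsf M(Q).
\end{equation}
(By Jensen's formula and induction on $N$, each coefficient is at most
$\mathsf M(Q)$ times the corresponding multinomial coefficient.)

Let $d:=\dim\mathcal P_{2k}$. Consider the matrix, in the monomial bases, of
the map that sends $g\in\mathcal P_{2k}$ to the Taylor polynomial of $g_f$ of
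degree $D$. Its entries are integer polynomials of degree at most $2k$ in the
Taylor coefficients $f_\gamma$, $\gamma\in\Lambda$, $|\gamma|\le D$. Each
monomial $\prod_i f_{\gamma^{(i)}}$ occurring in an entry has
$\sum_i|\gamma^{(i)}|\le D$. By Lemma \ref{germ}, some $d\times d$ submatrix
$E$ has a determinant that is not the zero polynomial.

Substitute $f_\gamma=\xi_\gamma/|\gamma|!$. Then $\det E=\Delta(\xi)$, where
$\Delta$ is a polynomial of degree at most $2kd$ in at most $(D+1)^n$
variables, and $|\Delta|_1\ge D^{-dD}$. By \eqref{mahler}, for $k\ge2$ the
nonnegative random variable $\ln(|\Delta|_1/|\Delta(\xi)|)$ has mean at most
$Ckd\ln k$. So it exceeds $dD$ with probability at most $Ck^{1-\tau}\ln k$. By
the Borel--Cantelli lemma, almost surely
\begin{equation}\label{det}
|\det E|\ge(eD)^{-dD}\qquad\text{for all large } k \text{ of the form } 2^i .
\end{equation}
Fix such an $f$ and such a $k$.

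We use a device familiar from transcendence theory (cf.\ \cite{LR}): the
multiples of one small polynomial form a large space of small polynomials. Let
$g\in\mathcal P_k$, $|g|_2=1$, and put $\delta:=M_{g_f}(\sqrt n)$. For
$h\in\mathcal P_k$, \eqref{mahler} gives $|h|_1\le(n+2)^{2k}|gh|_2$. Hence
\[
|E(gh)|_2\le\sup_{\Di^n}|g_fh_f|\le\delta e^{nk}|h|_1\le\delta C^k|gh|_2 .
\]
Thus $E$ has norm at most $\delta C^k$ on the subspace $g\mathcal P_k$, whose
dimension is $d'\ge2^{-n-1}d$. On the whole space its norm is at most $C^k$.
Hadamard's inequality, in an orthonormal basis adapted to this subspace, gives
$|\det E|\le\delta^{d'}C^{kd}$. By \eqref{det}, $\delta\ge e^{-CD\ln D}$.
Rounding $k$ up to a power of $2$, we obtain for all large $k$
\begin{equation}\label{measure}
|g|_2\le e^{Ck^\tau\ln k}M_{g_f}(\sqrt n),\qquad g\in\mathcal P_k .
\end{equation}

Put $R:=e\sqrt n\,k^{\tau-1}$. Then
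$M_{g_f}(R)\le e^{CkR}|g|_2\le e^{Ck^\tau}|g|_2$. For $g\neq0$, the convexity
of $\ln M_{g_f}(e^x)$ and \eqref{measure} give
\[
\ln\frac{M_{g_f}(e)}{M_{g_f}(1)}\le
\frac1{\ln(R/\sqrt n)}\ln\frac{M_{g_f}(R)}{M_{g_f}(\sqrt n)}\le Ck^\tau .
\]
So $m_k(f)\le Ck^\tau$.

\medskip\noindent{\bf 8.3.}
For the lower bound we refine the dimension count of
\cite[Corollary 2.10]{B1}. Let $g\in\mathcal P_k$ depend only on
$z_1,\dots,z_{j+1},w$, and let $u\ge1$. Every exponent $\gamma$ occurring in
$g_f$ is the sum of an exponent of length at most $k$ and of at most $k$
elements of $\Lambda$. Since $x^\sigma\le u^\sigma+u^{\sigma-1}x$ for $x\ge0$,
the condition $|\gamma|\le ku$ implies
\[
\gamma_{j+1}\le k+ku^\sigma+u^{\sigma-1}\gamma_1\le3ku^\sigma .
\]
There are at most $(ku+1)^j(3ku^\sigma+1)\le Ck^{j+1}u^s$ such exponents. The
polynomials $g$ under consideration form a space of dimension greater than
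$k^{j+2}/(j+2)!$. Take $u=ck^{1/s}$ with a small $c$. For large $k$ there is
then a nonzero $g$ such that $g_f$ vanishes at $0$ to order greater than
$ku=ck^\tau$. By \eqref{measure}, $g_f\not\equiv0$, and the Schwarz lemma gives
$M_{g_f}(e)\ge e^{ck^\tau}M_{g_f}(1)$. Hence $m_k(f)\ge ck^\tau$.\qed

\end{document}
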